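\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Poles of the magnitude function\\ and arcs of finite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article shows that the number of singularities of the magnitude function of an $n$-point metric space admits no polynomial bound. There can be $n^{(1/8-o(1))\log_2 n}$ poles in any prescribed interval of scales, and they are born from an arbitrarily small perturbation of a Euclidean set. The same lower bound holds for the number of singular Hadamard powers of a positive definite matrix, and for the number of crossings of the magnitude functions of two Euclidean sets which differ in a single point. The proofs identify the leading term along an arc of collapsing spaces with a sum over the paths of a directed graph.
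\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the real zeros of the determinant $\det(e^{-td(x,y)})$, where $d$ is a metric on a finite set and $t>0$ is a scale. These zeros are finite in number for elementary reasons. We study how fast their number can grow with the number of points.

\subsection{The singular scales of a finite metric space}

Let $(X,d)$ be a metric space with $n$ points. Its similarity matrix and its magnitude function, introduced by Leinster \cite{Leinster}, are
\begin{equation}\label{mag}
Z_X(t)=\big(e^{-td(x,y)}\big)_{x,y\in X},\qquad
\Mag_X(t)=\one^TZ_X(t)^{-1}\one=\frac{\one^T\adj Z_X(t)\,\one}{\det Z_X(t)},
\end{equation}
where $\one=(1,\dots,1)^T$. We refer to \cite{LM} for a survey. The denominator in (\ref{mag}) is a combination of at most $n!$ real exponentials, and it tends to $1$ as $t\to\infty$. By Rolle's theorem it has fewer than $n!$ real zeros.

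For a subset of a Euclidean space the matrix $Z_X(t)$ is positive definite for all $t>0$ \cite{Leinster}, so there is no pole on $(0,\infty)$. The same is true for all spaces with at most four points \cite{Meckes}. The complete bipartite graph $K_{3,2}$ has a pole \cite{Leinster}. For a connected graph with its path metric, $\det Z_X$ is a polynomial in $e^{-t}$ of degree at most $n(n-1)$, so that the number of poles is at most quadratic.

\emph{The problem which we solve is whether a polynomial bound holds for all metric spaces.} Denote by $P(n)$ the largest number of poles on $(0,\infty)$ of the magnitude function of a metric space with at most $n$ points.

\subsection{The main results}

Throughout the paper $D\ge1$ is an integer, $m\ge2$ is an even integer, and $I=[t_-,t_+]$ is an interval with $0<t_-<t_+$.

\begin{theorem}\label{poles}
There is a finite subset $U$ of a Euclidean space, $|U|\le m4^D+1$, such that every Gromov--Hausdorff neighbourhood of $U$ contains a metric space with $4|U|$ points whose magnitude function has at least $m^D-1$ distinct poles in $I$. In particular
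\[
P(n)\ge n^{(1/8-o(1))\log_2 n}\qquad (n\to\infty).
\]
\end{theorem}

The matrices $Z_X(t)$ are the Hadamard powers $A^{\circ r}=(a_{ij}^r)$ of any one of them. Theorem \ref{poles} has therefore the following consequence.

\begin{corollary}\label{hadamard}
There is a positive definite matrix $A$ with positive entries, of size at most $4m4^D+4$, such that $r\mapsto\det A^{\circ r}$ changes sign at least $m^D-1$ times on $(0,1)$.
\end{corollary}

Euclidean sets have no poles. The same phenomenon appears, however, as soon as two of them are compared.

\begin{theorem}\label{crossings}
There are a finite subset $Y$ of a Euclidean space, $|Y|\le m4^D$, and two points $o_+,o_-\notin Y$, such that
\[
\Mag_{Y\cup\{o_+\}}-\Mag_{Y\cup\{o_-\}}
\]
changes sign at least $m^D-1$ times on $I$.
\end{theorem}

Thus the magnitude functions of two Euclidean sets with at most $n$ points can agree at $n^{(1/8-o(1))\log_2n}$ scales without being equal. Our results do not determine the order of growth of $P(n)$, for which we have no upper bound better than the one above.

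\subsection{Earlier work}

We know of no superpolynomial lower bound for these quantities in the literature. The positivity of Hadamard powers has been studied since FitzGerald and Horn \cite{FH}, see also Jain \cite{Jain}. The result closest to Corollary \ref{hadamard} is due to Baslingker and Dan \cite{BD}. They proved that the set of exponents for which $A^{\circ r}$ is positive semidefinite can contain several disjoint maximal intervals.

The source of the growth $n^{c\log n}$ is combinatorial, and it is not new. Carstensen \cite{Carstensen} proved that the shortest path in a graph with $n$ vertices, whose edge costs are affine functions of a parameter, can change $n^{c\log n}$ times. Her construction was simplified by Mulmuley and Shah \cite{MS} and made planar by Gajjar and Radhakrishnan \cite{GR}. Its relation with Newton polygons is discussed by Hrube\v s and Yehudayoff \cite{HY}. We prove the version which we need in section \ref{paths}. The recursion follows the idea of these works, arranged so as to give alternating signs and the constant $1/8$.

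\subsection{Collapsing spaces as arcs}

Carstensen's theorem does not apply directly to a similarity matrix. It requires functions $ce^{-t\lambda}$ in which the coefficient $c$ and the exponent $\lambda$ are chosen independently. The entries of $Z_X(t)$ have all the coefficient $1$, those on the diagonal have the exponent $0$, and the remaining exponents obey the triangle inequality.

We recover the missing coefficients by a degeneration. Consider an arc $\varepsilon\mapsto X_\varepsilon$ of metric spaces along which groups of points collide as $\varepsilon\to0$. The limit determinant vanishes identically in $t$, so that
\[
\det Z_{X_\varepsilon}(t)=\varepsilon^kM(t)+o(\varepsilon^k),\qquad k\ge1 .
\]
The leading term $M$ depends on the direction of the arc, and the components of this direction enter $M$ as free coefficients. Every sign change of $M$ produces a zero of the determinant for small $\varepsilon>0$. Collapsing families were used before to study the continuity of magnitude, by Roff and Yoshinaga \cite{RY} and by Katsumasa, Roff and Yoshinaga \cite{KRY}.

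\subsection{Plan of the paper}

In section \ref{paths} we construct sums over the paths of a small directed graph which change sign many times.

In section \ref{arcs} we compute the leading terms along two families of arcs, and show that every such path sum occurs as a factor in both.

In section \ref{proofs} we return from the leading terms to actual metric spaces and prove the three statements above.

\section{Path sums with many zeros}\label{paths}

\subsection{Networks}

\begin{definition}\label{network}
A \emph{network} is a finite directed graph without multiple edges, whose vertex set $V$ is divided into layers
\[
V_0=\{a\},\quad V_1,\ \dots,\ V_{\ell-1},\quad V_\ell=\{b\},
\]
and in which every edge goes from a layer to the next one. Each edge $e$ carries a real coefficient $c_e$ and a real length $\lambda_e$. The \emph{path sum} of the network is
\[
S(t)=\sum_{\gamma}\ \prod_{e\in\gamma}c_e\exp(-t\lambda_e),
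\]
where $\gamma$ runs over the directed paths from $a$ to $b$.
\end{definition}

Let $W(t)$ be the $V\times V$ matrix with entry $c_e\exp(-t\lambda_e)$ at each edge $e=(u,v)$, and zero elsewhere. It is strictly triangular, and
\begin{equation}\label{power}
(W^\ell)_{ab}=S,\qquad (W^k)_{ab}=0\quad\text{for }k\ne\ell .
\end{equation}

\begin{remark}\label{normal}
All paths have $\ell$ edges. Adding the same constant to all lengths multiplies therefore $S$ by a positive function. As far as signs are concerned, we may suppose that
\[
\Lambda\le\lambda_e\le\Lambda+w\quad\text{for all }e,
\]
where $w$ is fixed and $\Lambda$ is as large as we wish.

Consider next a fixed finite set $U$ and a symmetric function $\delta$, which vanishes on the diagonal and takes its other values in $[\Lambda,\Lambda+w]$. For large $\Lambda$ it satisfies the strict triangle inequality on distinct points, and it is a Euclidean metric. Indeed, fix $u_0\in U$. The Gram matrix
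\[
\tfrac12\Lambda^{-2}\big(\delta(u_0,u)^2+\delta(u_0,v)^2-\delta(u,v)^2\big)_{u,v\ne u_0}
\]
tends to the positive definite matrix $\frac12(\mathrm{Id}+\one\one^T)$ as $\Lambda\to\infty$.
\end{remark}

\subsection{Chains which read the digits of the parameter}

Put
\[
T=\{\tau_j:0\le j<m^D\},\qquad \tau_j=\frac{j+1/2}{m^D}.
\]
For $\tau\in T$ and $0\le k\le D$ let $\rho_k(\tau)$ be the fractional part of $m^k\tau$. The digits of $\tau$ in base $m$ are given by
\begin{equation}\label{digits}
i_{k+1}=\lfloor m\rho_k\rfloor,\qquad \rho_{k+1}=m\rho_k-i_{k+1}\qquad(0\le k<D).
\end{equation}
Each $\rho_k$ is at distance at least $\frac12m^{-D}$ from $0$ and from $1$. The function $\varphi(y)=y^2+y-2m\rho_ky$ has increments $\varphi(y+1)-\varphi(y)=2(y+1-m\rho_k)$. Hence, for $k<D$,
\begin{equation}\label{gap}
\varphi(y)\ge\varphi(i_{k+1})+m^{-D}\quad\text{for every integer }y\ne i_{k+1}.
\end{equation}

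A \emph{word} of length $L$ is an element $x=(x_1,\dots,x_L)$ of $\{0,\dots,m-1\}^L$. We write $|x|=x_1+\dots+x_L$. Define words $w_k(\tau)$ of length $2^k-1$ by taking for $w_0$ the empty word and
\[
w_{k+1}(\tau)=\big(w_k(\tau),\,i_{k+1}(\tau),\,w_k(\tau)\big).
\]
For instance $w_3=(i_1,i_2,i_1,i_3,i_1,i_2,i_1)$.

\begin{definition}
A \emph{chain} of length $L$ is a function of a real number $z$, a word $x$ of length $L$ and a parameter $\tau$, which has the form
\begin{equation}\label{chain}
E(z,x,\tau)=\sum_{s=0}^L\alpha_s\tau z_s+\sum_{s=1}^L\big(\beta_s(x_s^2+x_s)-\gamma_sx_sz_{s-1}\big).
\end{equation}
Here $z_s=z+x_1+\dots+x_s$, and $\alpha_s,\beta_s,\gamma_s$ are real constants.
\end{definition}

The next proposition says that a chain can select the word $w_k(\tau)$, while its minimal value responds to the initial state $z$ with a slope proportional to $\rho_k(\tau)$.

\begin{proposition}\label{reader}
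Let $0\le k\le D$, $\kappa\in\R$ and $K,R>0$. There are a chain $E$ of length $2^k-1$ and a function $c:T\to\R$ such that, for all $\tau\in T$ and $|z|\le R$,
\begin{description}
\item[(i)] $E(z,w_k(\tau),\tau)=\kappa\rho_k(\tau)z+c(\tau)$;
\item[(ii)] $E(z,x,\tau)\ge\kappa\rho_k(\tau)z+c(\tau)+K$ for every word $x\ne w_k(\tau)$.
\end{description}
\end{proposition}

\begin{proof}
For $k=0$ take $E=\kappa\tau z$ and $c=0$. Suppose that the claim holds for some $k<D$ and for all values of the three constants. Let $\kappa,K,R$ be given, put $B=m2^k$, and choose $\beta>0$ with
\begin{equation}\label{beta}
\beta m^{-D}\ge K+m|\kappa|(R+B).
\end{equation}
Set
\[
\kappa'=m(\kappa+2\beta),\qquad \kappa''=-2m\beta,\qquad K_1=K+(m|\kappa|+|\kappa''|)B .
\]
Let $(E',c')$ and $(E'',c'')$ be given by the induction hypothesis for the constants $(\kappa',K_1,R+B)$ and $(\kappa'',K_1,R+B)$. Write a word of length $2^{k+1}-1$ as $x=(x',y,x'')$, where $y$ is the middle letter, and define
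\[
E(z,x,\tau)=E'(z,x',\tau)+\beta(y^2+y)-\kappa y(z+|x'|)+E''(z+|x'|+y,x'',\tau).
\]
This is a chain. We have $|x'|+y\le B$, so the induction hypothesis applies to both $E'$ and $E''$ when $|z|\le R$.

Fix such a $z$ and $\tau\in T$. Write $\rho=\rho_k(\tau)$, $i=i_{k+1}(\tau)$, $\sigma_0=|w_k(\tau)|$, and consider
\begin{align*}
F(\sigma,y)&=\kappa'\rho z+\beta(y^2+y)-\kappa y(z+\sigma)+\kappa''\rho(z+\sigma+y)+c'(\tau)+c''(\tau)\\
&=\kappa(m\rho-y)z+\beta(y^2+y-2m\rho y)+(\kappa''\rho-\kappa y)\sigma+c'(\tau)+c''(\tau).
\end{align*}
If $x'=x''=w_k(\tau)$, then $E=F(\sigma_0,y)$. Otherwise
\[
E\ge F(|x'|,y)+K_1\ge F(\sigma_0,y)+K,
\]
because $\big||x'|-\sigma_0\big|\le B$ and $|\kappa''\rho-\kappa y|\le|\kappa''|+m|\kappa|$. For $y\ne i$ the inequalities (\ref{gap}) and (\ref{beta}) give
\[
F(\sigma_0,y)-F(\sigma_0,i)\ge\beta m^{-D}-m|\kappa|(R+B)\ge K .
\]
Thus $E=F(\sigma_0,i)$ for $x=w_{k+1}(\tau)$, and $E\ge F(\sigma_0,i)+K$ for all the other words. By (\ref{digits}), the difference $F(\sigma_0,i)-\kappa\rho_{k+1}(\tau)z$ depends only on $\tau$. We take it for $c(\tau)$.
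\end{proof}

\subsection{Sign changes of the path sum}

\begin{proposition}\label{oscillation}
There are a network with at most $\frac12m4^D$ vertices and points $t_0<t_1<\dots<t_{m^D-1}$ in $I$, such that
\[
(-1)^jS(t_j)>0\qquad(0\le j<m^D).
\]
\end{proposition}

\begin{proof}
Let $E$ be the chain of Proposition \ref{reader} with $k=D$, $\kappa=0$ and $K=R=1$. Its length is $L=2^D-1$. For $0\le s\le L$ put
\[
V_s=\{(s,z):z\in\Z,\ 0\le z\le s(m-1)\},
\]
and join $(s-1,z)$ to $(s,z+y)$ for $0\le y<m$. Add a last vertex $b$ and join all of $V_L$ to it. The paths from $a=(0,0)$ to $b$ are in bijection with the words of length $L$. With $p=2^D\ge2$, the number of vertices is
\[
\tfrac12(m-1)p(p-1)+p+1\le\tfrac12mp^2 .
\]

Substitute $\tau=(t-t_-)/(t_+-t_-)$, and let $t_j\in I$ correspond to $\tau_j$. Give to the edge $e$ from $(s-1,z)$ to $(s,z+y)$ the cost
\[
\alpha_s\tau(z+y)+\beta_s(y^2+y)-\gamma_syz=p_et+q_e,
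\]
and to the edges which end at $b$ the cost $0$. By (\ref{chain}), the total cost of the path associated to $x$ is $E(0,x,\tau)$.

Choose $M$ with $\exp M>m^L$. Put $\lambda_e=Mp_e$ and $c_e=\pm\exp(-Mq_e)$. The sign is $(-1)^y$ on the edges with $s=2^{D-1}$, which carry the middle letter, and it is positive on all the others. Then
\[
S(t_j)=\sum_x(-1)^{x_{2^{D-1}}}\exp\big(-ME(0,x,\tau_j)\big).
\]
There are $m^L$ terms. By Proposition \ref{reader} and the choice of $M$, the term $x=w_D(\tau_j)$ exceeds in absolute value all the others together. Its middle letter $i_D(\tau_j)$ is congruent to $j$ modulo $m$. As $m$ is even, the sign of this term is $(-1)^j$.
\end{proof}

\section{Arcs of metric spaces and their leading terms}\label{arcs}

\subsection{Clusters of four points}

Let $(U,\delta)$ be a finite metric space in which the triangle inequality is strict on distinct points. Let $(c_{uv})_{u,v\in U}$ be a real symmetric matrix with $c_{uu}=0$ and $|c_{uv}|\le\frac12$. We replace each point of $U$ by a small cycle of length four.

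Denote by $\|i\|\in\{0,1,2\}$ the distance from $i$ to $0$ in the cycle $\Z/4\Z$. The space $X_\varepsilon$ is the set $U\times\Z/4\Z$ with the distances
\begin{equation}\label{cluster}
d_\varepsilon\big((u,i),(v,j)\big)=
\begin{cases}
\varepsilon\|i-j\|,&u=v,\\
\delta(u,v)-\varepsilon(-1)^{i-j}c_{uv},&u\ne v.
\end{cases}
\end{equation}
We put
\[
C(t)=\big(c_{uv}e^{-t\delta(u,v)}\big)_{u,v\in U}.
\]

\begin{proposition}\label{leading}
For small $\varepsilon>0$ the function $d_\varepsilon$ is a metric. For each $t>0$ we have
\begin{equation}\label{lead}
\lim_{\varepsilon\to0}\ \varepsilon^{-3|U|}\det Z_{X_\varepsilon}(t)=(64t^3)^{|U|}\,\det Z_U(t)\,\det C(t).
\end{equation}
\end{proposition}

\begin{proof}
The triangle inequality is clear inside a cluster. For points of three different clusters it holds when $\varepsilon$ is small, because it is strict in $U$. Let finally $x\ne y$ lie in the cluster of $u$, and $z$ in the cluster of $v\ne u$. Then, for small $\varepsilon$,
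\[
|d_\varepsilon(x,z)-d_\varepsilon(y,z)|\le2\varepsilon|c_{uv}|\le d_\varepsilon(x,y)\le2\varepsilon\le d_\varepsilon(x,z)+d_\varepsilon(y,z).
\]

The matrix $Z_{X_\varepsilon}(t)$ consists of circulant $4\times4$ blocks. They are diagonalized simultaneously by the characters of $\Z/4\Z$. Put $q=e^{-\varepsilon t}$. A diagonal block has first row $(1,q,q^2,q)$. The block $(u,v)$, $u\ne v$, has entries
\[
e^{-t\delta(u,v)}\big(\cosh(\varepsilon tc_{uv})+(-1)^{i-j}\sinh(\varepsilon tc_{uv})\big).
\]
The eigenvalues are listed in table \ref{eigen}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
character & diagonal block & block $(u,v)$, $u\ne v$\\
\hline
trivial & $(1+q)^2$ & $4e^{-t\delta(u,v)}\cosh(\varepsilon tc_{uv})$\\
of order two & $(1-q)^2$ & $4e^{-t\delta(u,v)}\sinh(\varepsilon tc_{uv})$\\
of order four (twice) & $1-q^2$ & $0$\\
\hline
\end{tabular}
\caption{The eigenvalues of the blocks of $Z_{X_\varepsilon}(t)$.}\label{eigen}
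\end{table}

Let $Z^+$ and $Z^-$ be the $U\times U$ matrices given by the first two rows of the table. Then
\[
\det Z_{X_\varepsilon}(t)=(1-q^2)^{2|U|}\det Z^+\det Z^- .
\]
As $\varepsilon\to0$ we have $(1-q^2)/\varepsilon\to2t$, $Z^+\to4Z_U(t)$ and $Z^-/\varepsilon\to4tC(t)$. This proves (\ref{lead}).
\end{proof}

The reason for using cycles of length four is that the diagonal of $Z^-$ is of order $\varepsilon^2$. It disappears from the leading term, and the bound $|c_{uv}|\le\frac12$, which comes from the triangle inequality, becomes a mere normalization.

\begin{example}
Let $U$ consist of two points at distance $1$, with $c_{12}=\frac12$. Then $\det C(t)=-\frac14e^{-2t}$. For small $\varepsilon$ the determinant of the eight-point space $X_\varepsilon$ is negative at $t=1$. It tends to $1$ as $t\to\infty$, and hence it has a zero.
\end{example}

It remains to write a path sum as a symmetric determinant with zero diagonal. The construction below is a form of the symmetric determinantal representation of Grenet, Kaltofen, Koiran and Portier \cite{GKKP}, which refines that of Valiant \cite{Valiant}.

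\begin{proposition}\label{symmetric}
Consider a network with $\nu$ vertices, normalized as in Remark \ref{normal} with $\Lambda$ large. There are a Euclidean metric space $(U,\delta)$ with $2\nu+1$ points and a matrix $(c_{uv})$, which satisfy the assumptions of Proposition \ref{leading}, and such that
\[
\det C(t)=\mathrm{const}\cdot e^{-(2\nu+1-\ell)\Lambda t}S(t),\qquad \mathrm{const}\ne0 .
\]
\end{proposition}

\begin{proof}
Let $U=V^+\cup V^-\cup\{o\}$, where $V^+$ and $V^-$ are two copies of $V$. For each edge $e=(u,v)$ put $\delta(u^+,v^-)=\lambda_e$, and let all the other distances be $\Lambda$. By Remark \ref{normal} this metric is Euclidean, with strict triangle inequalities. Define the symmetric coefficients by
\[
c_{u^+v^-}=-c_e\ \text{ for }e=(u,v),\qquad c_{v^+v^-}=1\ \text{ for }v\in V,\qquad c_{ob^+}=c_{oa^-}=1,
\]
all the others being zero. Put $p=e^{-t\Lambda}$ and $B=p\,\mathrm{Id}-W(t)$, and let $(\mathbf e_v)$ be the standard basis of $\R^V$. In the order $V^+,V^-,o$ we have
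\[
C(t)=\begin{pmatrix}0&B&p\,\mathbf e_b\\ B^T&0&p\,\mathbf e_a\\ p\,\mathbf e_b^T&p\,\mathbf e_a^T&0\end{pmatrix}.
\]
Since $\det B=p^\nu$, the upper left block of size $2\nu$ has determinant $(-1)^\nu p^{2\nu}$. Its Schur complement is
\[
-p^2\big(\mathbf e_b^T(B^T)^{-1}\mathbf e_a+\mathbf e_a^TB^{-1}\mathbf e_b\big)=-2p^2(B^{-1})_{ab}.
\]
From $B^{-1}=\sum_kp^{-k-1}W^k$ and (\ref{power}) we get $(B^{-1})_{ab}=p^{-\ell-1}S$. Therefore
\[
\det C(t)=2(-1)^{\nu+1}p^{2\nu+1-\ell}S(t).
\]
To obtain $|c_{uv}|\le\frac12$ we multiply all the coefficients by a small positive number.
\end{proof}

\subsection{Euclidean pairs}\label{pairs}

In a Euclidean space the determinant cannot vanish. We look instead for the path sum in an entry of the inverse matrix.

Consider again a network normalized as in Remark \ref{normal}. There are points $p_u$, $u\in V$, of a Euclidean space $H_1$, such that $|p_u-p_v|=\lambda_e$ if $u$ and $v$ are the ends of an edge $e$, and $|p_u-p_v|=\Lambda$ for all the other pairs $u\ne v$.

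Fix a small $\eta>0$. There is a basis of unit vectors $f_u$, $u\in V$, of a second Euclidean space $H_2$, such that for $u\ne v$
\[
\langle f_u,f_v\rangle=
\begin{cases}\eta c_e\lambda_e&\text{if $u$ and $v$ are the ends of an edge $e$},\\0&\text{otherwise}.\end{cases}
\]
Indeed, the prescribed Gram matrix is close to the identity. Our second arc is
\[
Y_\varepsilon=\{p_u+\sigma\varepsilon f_u:u\in V,\ \sigma=\pm1\}\subset H_1\oplus H_2 .
\]

The involution $\sigma\mapsto-\sigma$ is an isometry of $Y_\varepsilon$. Hence $Z_{Y_\varepsilon}(t)$ preserves the subspaces of even and of odd vectors. Let $A_\varepsilon(t)$ be its matrix on the odd subspace, in the orthonormal basis
\[
\omega_u=\frac{\mathbf e_{(u,+)}-\mathbf e_{(u,-)}}{\sqrt2},\qquad u\in V .
\]

\begin{proposition}\label{inverse}
For each $t>0$ we have
\[
\lim_{\varepsilon\to0}\ \varepsilon^{1-\ell}\big(A_\varepsilon(t)^{-1}\big)_{ab}=\frac{(-\eta)^\ell}{2t}\,S(t).
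\]
\end{proposition}

\begin{proof}
The diagonal entries of $A_\varepsilon$ equal $1-e^{-2\varepsilon t}$. For $u\ne v$ the entry is $e^{-td'}-e^{-td''}$, where
\begin{align*}
(d')^2&=|p_u-p_v|^2+2\varepsilon^2-2\varepsilon^2\langle f_u,f_v\rangle,\\
(d'')^2&=|p_u-p_v|^2+2\varepsilon^2+2\varepsilon^2\langle f_u,f_v\rangle .
\end{align*}
It is exactly zero unless $u$ and $v$ are the ends of an edge $e$. In that case $d''-d'=2\varepsilon^2\eta c_e+O(\varepsilon^4)$, and the entry equals
\[
2\varepsilon^2t\eta\,c_e\exp(-t\lambda_e)+O(\varepsilon^4).
\]
It follows that
\[
A_\varepsilon=(1-e^{-2\varepsilon t})(\mathrm{Id}+\varepsilon\eta N_\varepsilon),
\]
where $N_\varepsilon$ is supported on the underlying undirected graph and $N_\varepsilon\to W+W^T$.

A walk from $a$ to $b$ in this graph has at least $\ell$ steps. If it has exactly $\ell$ steps, then it is a directed path. Thus $(N_\varepsilon^k)_{ab}=0$ for $k<\ell$, and $(N_\varepsilon^\ell)_{ab}\to S$. The Neumann series gives
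\[
\big((\mathrm{Id}+\varepsilon\eta N_\varepsilon)^{-1}\big)_{ab}=(-\varepsilon\eta)^\ell\big(S+o(1)\big),
\]
and the claim follows.
\end{proof}

\section{Poles and crossings of magnitude functions}\label{proofs}

In this section we fix the network and the points $t_j$ of Proposition \ref{oscillation}. We normalize the lengths as in Remark \ref{normal}, which preserves the signs of $S(t_j)$. The number of vertices satisfies $2\nu\le m4^D$.

\subsection{Zeros of the determinant and poles}

A zero of $\det Z_X$ need not be a pole of $\Mag_X$, since the numerator in (\ref{mag}) can vanish too. This does happen for the symmetric spaces (\ref{cluster}). The next proposition shows that a generic perturbation removes the cancellation. We regard a metric on $n$ points as a vector $d\in(0,\infty)^N$, $N=\binom n2$.

\begin{proposition}\label{generic}
Let $n\ge3$. For all $d\in(0,\infty)^N$ outside a set of Lebesgue measure zero, the numerator and the denominator in (\ref{mag}) have no common zero $t>0$.
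\end{proposition}

\begin{proof}
Let $Z(\zeta)$ be the symmetric matrix with unit diagonal and off-diagonal entries $\zeta\in(0,1)^N$. Suppose that $\det Z=\one^T\adj Z\,\one=0$. Then there is a vector $v$ with
\begin{equation}\label{incidence}
|v|=1,\qquad \one^Tv=0,\qquad Z(\zeta)v=0 .
\end{equation}
This is clear if the kernel has dimension at least two. If the kernel is spanned by $v$, then $\adj Z$ is a nonzero multiple of $vv^T$, and again $\one^Tv=0$. The principal submatrices of $Z$ of sizes one and two are invertible. Therefore $v$ has at least three nonzero coordinates.

For such a $v$ the affine map $\zeta\mapsto Z(\zeta)v$ has rank $n$. Indeed, a vector $y$ orthogonal to the image of its linear part satisfies
\[
y_iv_j+y_jv_i=0\quad\text{for all }i\ne j .
\]
On the support of $v$ the ratios $y_i/v_i$ are pairwise opposite. There are at least three of them, so they vanish. The same equations then give $y_i=0$ outside the support.

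The unit vectors orthogonal to $\one$ form a sphere of dimension $n-2$. Hence the pairs $(v,\zeta)$ which satisfy (\ref{incidence}) form a manifold of dimension $(n-2)+N-n=N-2$. Every exceptional $d$ has the form $d=-t^{-1}\log\zeta$, with $(v,\zeta)$ on this manifold and $t>0$. The exceptional set is thus contained in a smooth image of a manifold of dimension $N-1$.
\end{proof}

\subsection{Proof of Theorem \ref{poles} and of Corollary \ref{hadamard}}

Let $U$ and $(c_{uv})$ be given by Proposition \ref{symmetric}. Then $|U|=2\nu+1\le m4^D+1$, and $\det Z_U(t)>0$ because $U$ is Euclidean. By Propositions \ref{oscillation}, \ref{leading} and \ref{symmetric}, for every sufficiently small $\varepsilon>0$ the numbers
\[
\det Z_{X_\varepsilon}(t_j),\qquad0\le j<m^D,
\]
are nonzero and alternate in sign. Moreover $X_\varepsilon\to U$ in the Gromov--Hausdorff distance.

Fix such an $\varepsilon$. Adding a small positive constant to all nonzero distances makes every triangle inequality strict. Hence every neighbourhood of $d_\varepsilon$ contains a nonempty open set of metrics. We choose in it a metric space $X$ outside the exceptional set of Proposition \ref{generic}, so close to $X_\varepsilon$ that the signs at the $t_j$ are unchanged. Each of the $m^D-1$ intervals $(t_{j-1},t_j)$ contains a zero of $\det Z_X$, and this zero is a pole of $\Mag_X$.

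For large $n$ take the largest $D$ with $4\cdot16^D+4\le n$, and put $m=4^D$. Then $\log_2n=4D+O(1)$ and
\[
P(n)\ge2^{2D^2}-1=n^{(1/8-o(1))\log_2n}.
\]
This proves Theorem \ref{poles}.

For the corollary, choose $t_*>t_+$ so large that $A=Z_X(t_*)$ is positive definite. This is possible because $Z_X(t)\to\mathrm{Id}$ as $t\to\infty$. We have $A^{\circ r}=Z_X(rt_*)$, so $\det A^{\circ r}$ alternates in sign at the points $r=t_j/t_*\in(0,1)$. \qed

\subsection{Proof of Theorem \ref{crossings}}

We use the notation of section \ref{pairs}. By Propositions \ref{oscillation} and \ref{inverse} we can fix $\varepsilon>0$ such that the numbers $(A_\varepsilon(t_j)^{-1})_{ab}$ are nonzero and alternate in sign. Put $Y=Y_\varepsilon$.

Let $(f_u^*)$ be the basis of $H_2$ dual to $(f_u)$, and let $h_\pm=f_a^*\pm f_b^*$. For $R>\max|h_\pm|$ define two points of $H_1\oplus H_2\oplus\R$ by
\[
o_\pm=\Big(p_a,\ h_\pm,\ \sqrt{R^2-|h_\pm|^2}\Big).
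\]
They do not belong to $Y$, and
\begin{equation}\label{distances}
\big|o_\pm-(p_u+\sigma\varepsilon f_u)\big|^2=|p_a-p_u|^2+R^2+\varepsilon^2-2\sigma\varepsilon\langle h_\pm,f_u\rangle .
\end{equation}
Here $\langle h_\pm,f_u\rangle$ equals $1$ for $u=a$, equals $\pm1$ for $u=b$, and vanishes otherwise.

Let $\zeta_\pm=(e^{-t|o_\pm-y|})_{y\in Y}$. By (\ref{distances}), these two vectors differ only by the exchange of the coordinates $(b,+)$ and $(b,-)$. More precisely,
\[
\zeta_\pm=\zeta_0+\alpha\omega_a\pm\beta\omega_b,
\]
where $\zeta_0$ is even and $\alpha,\beta>0$. All these quantities depend on $t$.

Write $Z=Z_Y(t)$. Block inversion gives
\begin{equation}\label{onepoint}
\Mag_{Y\cup\{o_\pm\}}=\Mag_Y+\frac{(1-\zeta_\pm^TZ^{-1}\one)^2}{s_\pm},\qquad s_\pm=1-\zeta_\pm^TZ^{-1}\zeta_\pm .
\end{equation}
The numbers $s_\pm$ are Schur complements in the similarity matrices of Euclidean sets, hence they are positive. The vector $Z^{-1}\one$ is even. The two numerators in (\ref{onepoint}) are therefore equal to the same number $\mu^2$, with $\mu=1-\zeta_0^TZ^{-1}\one$. Since $Z^{-1}$ preserves the even and the odd subspaces, we also have
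\[
s_--s_+=4\alpha\beta\,(A_\varepsilon^{-1})_{ab}.
\]
We obtain the exact formula
\[
\Mag_{Y\cup\{o_+\}}-\Mag_{Y\cup\{o_-\}}=\frac{4\alpha\beta\mu^2}{s_+s_-}\,(A_\varepsilon^{-1})_{ab}.
\]
As $R\to\infty$ the matrix $Z$ does not change and $\zeta_0\to0$. For large $R$ we have thus $\mu\ne0$ at all the points $t_j$. The difference of the two magnitude functions then alternates in sign at these $m^D$ points. \qed

\section{Conclusion and perspectives}

The leading term along an arc of collapsing spaces can contain an arbitrary path sum as a factor. This rules out a polynomial bound, both for the poles and for the crossings of magnitude functions. Three questions remain open.

\medskip
1- The order of growth of $P(n)$ lies between $n^{(1/8-o(1))\log_2n}$ and $n!$. Sections \ref{arcs} and \ref{proofs} apply to every network, with a number of points linear in the number of vertices. A path sum with more sign changes would therefore improve all three statements. Such a sum cannot be obtained as in section \ref{paths}, by making one path dominate at each test point. Indeed, by a theorem of Gusfield, the shortest path in a graph with $\nu$ vertices changes at most $\nu^{\log_2\nu+O(1)}$ times, see \cite{GR}. Only the constant $1/8$ can be improved in that way.

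\medskip
2- The matrices $A^{\circ r}$ of Corollary \ref{hadamard} are indefinite at the test points. We do not know whether the set of exponents for which $A^{\circ r}$ is positive semidefinite, studied in \cite{BD}, can have superpolynomially many components.

\medskip
3- The dimension of the sets of Theorem \ref{crossings} grows linearly with their cardinality. Is there a polynomial bound on the number of crossings for subsets of a Euclidean space of fixed dimension?

\end{document}
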